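# The Benjamini–Hochberg Procedure Controls the False Discovery Rate (FDR) for All Pairwise Comparisons of Many Normal Means

Claude

*Autonomous unpublished manuscript*

## Abstract

Studies often produce one estimate per group or visit, and the question is which of the underlying means differ. Benjamini and Yekutieli asked in 2001 whether the Benjamini–Hochberg (BH) procedure controls the false discovery rate (FDR) over all pairwise comparisons of normal means. We consider the balanced model with known variance. We prove that there are absolute constants $k_0$ and $\alpha_0>0$ such that the FDR is at most the nominal level $\alpha$, for every configuration of the $k$ means, whenever $k\ge k_0$ and $\alpha\le 1/4$, and for every $k$ whenever $\alpha\le\alpha_0$. The inequality has no remainder term. The proof treats the comparisons as linear contrasts of one normal vector and compensates for the failure of positive dependence by slightly stretching that vector. We apply the result to causal effects on rates of change between all pairs of visits.

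## 1 Introduction

Investigators who estimate $k$ means often wish to compare every pair of them. There are $m=k(k-1)/2$ such comparisons, so control of the familywise error rate can be costly. Williams, Jones and Tukey [1] recommended the BH procedure [2] for this problem on the basis of examples and simulations. Its standard guarantee does not apply, however, because pairwise differences are not positively regression dependent. Benjamini and Yekutieli [3] posed FDR control for pairwise comparisons, Studentized or not, as an open question.

Existing results change the procedure or give a weaker conclusion. The bound for arbitrary dependence [3] loses a factor of order $\log m$. Yekutieli [4] and Fithian and Lei [5] obtain control with modified procedures. Arguments based on weak dependence [6] give only limiting bounds. Zhang [7] proves validity for two-sided Gaussian tests under the global null, at levels below a cutoff that depends on $m$. Joint normality alone cannot settle the question: Dobriban [8] showed that BH can exceed its level for correlated two-sided Gaussian tests, and Lei [9] studies the size of the inflation.

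Shahu, Xia, Wei and Malinsky [10] write a family of effects as linear contrasts of one stacked, asymptotically normal vector and base simultaneous inference on its joint law. Pairwise differences have a similar form, and we work with $k$ independent points on a line in place of $m$ dependent p-values. A small motion of these points changes many comparisons at once while barely changing their joint law. This gives an affirmative answer in the balanced, known-variance model for all sufficiently large $k$, uniformly over $\alpha\le1/4$, and for all $k$ at sufficiently small levels (Theorem 2). At a conventional level such as $0.05$, finitely many values of $k$ remain unresolved.

Section 2 introduces the model, and Section 3 isolates the contribution of one true null. Section 4 proves the main result, Section 5 applies it to outcome trajectories, and Section 6 describes its limitations.

## 2 Pairwise Contrasts

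Let $X\sim N_k(\theta,I)$, and let $K$ be the $m\times k$ matrix of pairwise contrasts. We test each component of $K\theta=0$. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$. The p-value for $\theta_i=\theta_j$ is $p(|X_i-X_j|)$, where $p(c)=2\bar\Phi(c/\sqrt2)$.

**Example 1 (Spherical covariance).** Only the law of $KX$ matters. After rescaling, the model therefore covers every covariance matrix $\sigma^2I+a\mathbf 1^T+\mathbf 1a^T$ with known $\sigma>0$. This includes the balanced one-way layout and repeated measurements with a random intercept.

Assume throughout that $\alpha\le1/2$. Define
$$\ell(c)=mp(c)/\alpha,\qquad c_r=\ell^{-1}(r),\qquad N(c)=\#\{i<j:|X_i-X_j|\ge c\}.$$

**Definition 1 (BH procedure).** Let $R$ be the largest $r\in\{1,\ldots,m\}$ with $N(c_r)\ge r$, or $0$ if there is none. If $R\ge1$, reject the pairs at distance at least $c_R$. If $V$ true nulls are rejected, then $\mathrm{FDR}=E[V/\max(R,1)]$.

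By the maximality of $R$,
$$N(c_R)=R\ \text{ if }R\ge1,\qquad N(c)\ge\ell(c)\ \Longrightarrow\ R\ge\ell(c).\tag{1}$$
We have $c_m>0.9$. By the usual Mills ratio bounds, the hazard $\lambda=-\ell'/\ell$ is increasing and, for $c\ge0.9$ and $r\le r'$,
$$\frac c2\le\lambda(c)\le\frac c2+1,\qquad p(c)\asymp\frac{e^{-c^2/4}}c,\qquad c_r^2-c_{r'}^2\le4\log\frac{r'}r.\tag{2}$$
Also $p(c)\le e^{-c^2/4}$. For $\varepsilon\le0.1$,
$$\ell(c+\Delta)=(1-\varepsilon)\ell(c)\ \Longrightarrow\ \Delta\le1.1\varepsilon/\lambda(c).\tag{3}$$

A *class* is a maximal set of indices with equal means. Let $d$ be the number of indices outside a largest class. Every index belongs to at least $d$ false nulls, so the proportion $\pi_0$ of true nulls satisfies
$$\pi_0\le1-d/k.\tag{4}$$

## 3 The Contribution of One True Null

Fix a true null. Label it $(1,2)$, translate its common mean to $0$, and let $b$ be the size of its class. Write its two *tested points* as $M+h$ and $M-h$, with $h\ge0$, and put $Y=(X_3,\ldots,X_k)$. The coordinates of $Y$ with mean $0$ are called *class points*.

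The variables $M$, $h$ and $Y$ are independent. Moreover, $M\sim N(0,1/2)$, and $U=\ell(2h)$ is uniform on $(0,m/\alpha)$. We write $R(h)$ or $R(h,Y)$ for the number of rejections. The pair is rejected exactly when $U\le R(h)$.

**Definition 2 (Excess).** The conditional excess of the pair is
$$\mathcal E(M,Y)=\int_0^{m}\frac{\mathbf 1\{U\le R(h)\}}{R(h)}\,dU-1,$$
where $0/0=0$. We write $\mathcal E(M)$ for its mean over $Y$ and $\mathcal E$ for its overall mean.

The integrand is at most $1/\max(1,U)$. Therefore
$$\mathrm{FDR}=\frac\alpha m\sum_{\text{true nulls}}(1+\mathcal E),\qquad \mathcal E(M,Y)\le\log m.\tag{5}$$

Let $H_r$ and $H_r'$ be values of $h$ drawn with $U$ uniform on $(r-1,r)$ and on $(0,r-1)$, respectively, independently of each other and of $(M,Y)$. Thus $H_r'>H_r$. Following [3], write $1+\mathcal E=\sum_rP(R=r\mid U\le r)$ and sum by parts. Since $U\le1$ implies $R\ge1$, we obtain
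$$\mathcal E=\sum_{r=2}^m\frac1r\Big[P\{R(H_r)\ge r\}-P\{R(H_r')\ge r\}\Big].\tag{6}$$
This also holds conditionally on $M$.

We will need the cost of a small relative decrease in $R$. For $\varepsilon\le1/2$, the sum of $1/\{r(r-1)\}$ over $R<r\le R/(1-\varepsilon)$ is at most $\varepsilon/R$. Hence, conditionally on $(M,Y)$,
$$\sum_{r=2}^m\frac1rP\{(1-\varepsilon)r\le R(H_r')<r\}\le\varepsilon\int\frac{\mathbf 1\{U\le2R\}}R\,dU\le2\varepsilon(1+\log m).\tag{7}$$

Given $h$ and a threshold $c$, call $Y_l$ *far* if $|Y_l-M|\ge h+c$. When $h$ increases, the only pairs that can stop contributing to $N(c)$ join a far point to the nearer tested point. If there are no far points at $c=c_{R(h)}$, then (1) shows that $R$ cannot decrease.

**Example 2 (The excess can be positive).** Let $k=3$, $\theta=(0,0,1.5c_3)$ and $\alpha\to0$. The $r=2$ term of (6) is exponentially small in $c_3^2$. Up to an error of the same kind, the probabilities in the $r=3$ term are the means of $\bar\Phi\{(h-c_3/2)/\sqrt{3/2}\}$ at $h=H_3$ and at $h=H_3'$. Their difference is positive and of order $1/c_3$. Thus the familiar bound $\mathrm{FDR}\le\pi_0\alpha$ fails, and a proof must use the margin in (4).

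## 4 Control of the FDR

### 4.1 Building Intuition

A far point is separated from a substantial part of the class. It creates on the order of $k$ rejections, of which at most one is lost when $h$ increases. The relative loss in $N(c)$ is therefore about $1/k$.

Even so, BH is a step-up procedure, and a small loss in $N(c)$ can cause a large drop in $R$. We prevent this by stretching the configuration by about $1/k$. Up to logarithms, only $d+1$ points need to move, so the joint law changes by about $\sqrt{d+1}/k$. This is below the margin $d/k$ unless $d$ is bounded by a power of $\log k$. That range and the global null require separate arguments. Using a nearly undetectable perturbation to obtain anti-concentration is a known device; see Chatterjee [11].

### 4.2 Set Up

Put $L=\log k$. Unless stated otherwise, $k$ is large. The letter $C$ denotes an absolute constant, and $\widetilde O(x)$ means at most $x$ times an absolute power of $L$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability at most $e^{-L^2/C}$. All estimates are uniform in $\theta$ and $\alpha$.

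Let $g(x)=\sum_{l\ge3}\varphi(x-\theta_l)$ and $\Lambda(I)=\int_Ig$. Partition the line into at most $k$ intervals of $\Lambda$-mass at most one, and apply Chernoff's bounds to unions of consecutive intervals. This shows that, w.o.p., every interval $I$ satisfies
$$0.9\Lambda(I)-L^2\le\#\{l:Y_l\in I\}\le1.1\Lambda(I)+L^2.\tag{8}$$
The same holds for the class points and their expected counts, and we include this in (8).

We distinguish two cases.

* **Case A:** $d\le k/L^5$, and the tested pair lies in the largest class.
* **Case B:** $d>k/L^5$, and $b\ge k/L^7$.

In Case A, define $\omega=(d+1)L^3$ and $u>0$ by $ke^{-u^2/2}=\omega$. Then $u\to\infty$, $u\le\sqrt{2L}$, and
$$g(x)\le1.1k\varphi(x)\ \ (|x|\le u),\qquad g(x)\le C\omega\ \ (|x|\ge u-2/u).\tag{9}$$
The second region has $\Lambda$-mass at most $C\omega$. Call a pair of points of $Y$ *inner* if both lie in $[-u,u]$.

**Lemma 1 (Inner pairs).** In Case A, for fixed $0<c<c'\le\infty$, the number of inner pairs with distance in $[c,c')$ is w.o.p. at most
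$$\tfrac34\{\ell(c)-\ell(c')\}+CL^4.$$

*Proof.* Put $w=p(c)-p(c')$. By (9), the expected number of these pairs is at most $0.605k^2w$. Completing the square gives
$$\varphi(s-x)\le\sqrt2\,e^{x^2/2}\cdot2^{-1/2}\varphi(s/\sqrt2).\tag{10}$$
Hence the possible partners of a point in $[-u,u]$ occupy at most two intervals, of total $\Lambda$-mass at most $1.6k^2w/\omega$. On (8), each point has at most $D=2k^2w/\omega+2L^2$ partners.

For adapted variables $Z_l\in[0,D]$, the exponential supermartingale with parameter $0.1/D$ gives
$$\sum_l Z_l\le1.06\sum_l E(Z_l\mid\text{past})+10DL^2$$
with probability at least $1-e^{-L^2}$. Apply this with $Z_l$ equal to the number of earlier partners of $Y_l$, truncated at $D$.

The sum of conditional means is at most $\sum_lf_l(Y_l)$, where $f_l(x)$ is the expected number of later partners of $x$. These summands are independent and bounded by $D$, and their total mean is at most $0.605k^2w$. A second application of the inequality bounds the count by $0.68k^2w+CDL^2\le0.7k^2w+CL^4$. Finally, $\ell(c)-\ell(c')\ge k(k-1)w$. ∎

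Apply Lemma 1 to every interval $[c_r,\infty)$. On (8), at most $C\omega k$ pairs are not inner. By (1), in Case A we have w.o.p.
$$R\le r_*:=\omega kL\quad\text{for all }M\text{ and }h.\tag{11}$$

Next, let $\psi$ be bounded, Lipschitz and nondecreasing. Apply $T(x)=x+\eta\psi(x)$, with $\eta\ge0$, to each coordinate of $Y$. No distance within $Y$ decreases. A change of variables and Gaussian integration by parts show that the Kullback–Leibler divergence of $T(Y_l)$ from $Y_l$ is
$$E\{\eta^2\psi^2/2+\eta\psi'-\log(1+\eta\psi')\}\le\tfrac12\eta^2E(\psi^2+\psi'^2).$$
Pinsker's inequality then gives
$$d_{\mathrm{TV}}(TY,Y)\le\frac\eta2\Big[\sum_lE\{\psi(Y_l)^2+\psi'(Y_l)^2\}\Big]^{1/2}.\tag{12}$$

### 4.3 A General Bound on the Excess

In Case A, let $\psi$ be odd, zero on $[0,u-1/u]$, one on $[u,\infty)$, and linear in between. In Case B, let
$$\psi(x)=\frac Lb\int_{-\infty}^x\sum_{l\ge3}e^{-|s-\theta_l|}\,ds.$$
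In both cases $\|\psi\|_\infty=\widetilde O(1)$, and (12) is $\widetilde O(\eta\sqrt{d+1})$. Both choices also have the following property.

**(P)** Suppose that $y-x\ge0.9$ and $\psi(y)-\psi(x)<1$. Then either we are in Case A and $x,y\in[-u,u]$, or $x$ and $y$ have the same sign and $g\le Cb/L$ within distance $3/L$ of the one nearer to zero.

In Case A this follows from (9). In Case B, the sum in the definition of $\psi$ has integral less than $b/L$ over $[x,y]$. If $0\in[x,y]$, the class alone would contribute at least a constant times $b$, so $0\notin[x,y]$. The bound on $g$ follows because $\varphi(s)\le e^{-|s|}$ and the logarithm of the sum is 1-Lipschitz.

Condition on $M$ and set
$$\varepsilon=\frac{L^5}{b\bar\Phi(|M|)},\qquad\eta=\frac{1.1\varepsilon}{\lambda(c_m)}\le3\varepsilon.$$

**Lemma 2 (Stretching).** If $\varepsilon\le1/L$, then w.o.p.
$$R(h',TY)\ge(1-\varepsilon)R(h,Y)\quad\text{whenever}\quad h'-h\ge\eta(1+\|\psi\|_\infty).$$

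*Proof.* We work on (8). In Case A we also impose the conclusion of Lemma 1 for the $m$ intervals $[c_r,c_{(1-\varepsilon)r})$.

Suppose that $R=R(h,Y)\ge1$, and put $c=c_R$. Consider a rejected pair containing a tested point. Unless it joins a far point to the nearer tested point, its distance increases by at least $\eta$.

A far point above $M$ is at distance at least $c$ from every class point below $-|M|$, and the symmetric statement holds below $M$. By (8), there are at least $b\bar\Phi(|M|)/2$ such class points. If $R<b\bar\Phi(|M|)/2$, there are consequently no far points, and $R(h',TY)\ge R$.

We may therefore assume that $\varepsilon R\ge L^5/2$. Choose $\Delta\le\eta$ as in (3). We count the pairs whose distance is at least $c$ before the motion and less than $c+\Delta$ after it. By (P), there are three types.

1. *A far point and the nearer tested point.* Counting the rejections created by far points, each at most twice, shows that there are at most $4R/\{b\bar\Phi(|M|)\}=4\varepsilon R/L^5$ such pairs.

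2. *Inner pairs.* Their original distances lie in $[c,c+\Delta)$, so there are at most $\frac34\varepsilon R+CL^4$ of them.

3. *Pairs on one side of zero, as in (P).* The outer endpoint has absolute value at least $c$. It is separated from at least $b/3$ class points, so there are at most $6R/b$ outer endpoints. The partners of each lie in an interval of length $\Delta$ on which $g\le Cb/L$. By (8), the total is at most $(6R/b)(C\Delta b/L+L^2)\le C\varepsilon R/L$.

The three counts sum to at most $\varepsilon R$. After the motion, $N(c+\Delta)\ge(1-\varepsilon)R=\ell(c+\Delta)$, and (1) applies. ∎

The density of $H_r'$ is at most $2\lambda(c_1)$, and $\lambda(c_1)\le C\sqrt L\,\lambda(c_m)$ by (2). Thus $(H_r,H_r')$ violates the spacing condition of Lemma 2 with probability $\widetilde O(\varepsilon)$. Combining Lemma 2 with (12) gives, conditionally on $M$,
$$P\{R(H_r)\ge r\}\le P\{R(H_r')\ge(1-\varepsilon)r\}+\widetilde O(\varepsilon\sqrt{d+1}).$$
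By (6) and (7), $\mathcal E(M)\le\widetilde O(\varepsilon\sqrt{d+1})$. If $\varepsilon>1/L$, the same bound follows from (5). Finally, $E\{1/\bar\Phi(|M|)\}<\infty$ because $M$ has variance $1/2$. We have proved the following.

**Theorem 1 (Bound on the excess).** There is an absolute constant $B$ such that, for large $k$ and all $\alpha\le1/2$, in Cases A and B,
$$\mathcal E(M)\le\frac{L^B\sqrt{d+1}}{k\bar\Phi(|M|)},\qquad\mathcal E\le\frac{L^B\sqrt{d+1}}k.$$

The true nulls not covered by the two cases number at most $d^2/2$ if $d\le k/L^5$, and at most $k^2/(2L^7)$ otherwise. By (5), they contribute at most $3\alpha d/(kL)$ to the FDR. In view of (4), we obtain $\mathrm{FDR}\le\alpha$ as soon as every pair covered by Cases A and B satisfies
$$\mathcal E\le d/(2k).\tag{13}$$
Theorem 1 gives (13) when $d\ge L^{2B+1}$.

### 4.4 Few Unequal Means

Suppose now that $1\le d<L^{2B+1}$. We are in Case A with $\omega=\widetilde O(1)$. By Theorem 1, the event $|M|>L^{1/4}$ contributes at most $\widetilde O(e^{-\sqrt L/2}/k)=o(1/k)$ to $\mathcal E$. We therefore fix $|M|\le L^{1/4}$ and show that $\mathcal E(M)\le o(d/k)$.

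Put $c_*=c_{r_*}$. By (2),
$$c_*^2=\{4+o(1)\}\log(k/\alpha).\tag{14}$$
In this range a weaker form of Lemma 2 holds without stretching. Let $\varepsilon_0=\omega L^3/k=\widetilde O(1/k)$.

**Lemma 3 (Stability).** W.o.p., the following holds for every $h$ at which the tested pair is rejected and every $h'\ge h$. There are at most $C\omega$ far points at $c=c_{R(h)}$, and there are none if $R(h)<k/3$. Moreover, $R(h')\ge(1-\varepsilon_0)R(h)$.

*Proof.* Put $R=R(h)$. By (11), $c\ge c_*$, so $h\ge c/2\ge|M|$. A far point then has absolute value at least $c>u$ and is separated from at least $k/3$ class points. This proves the first two assertions.

For the last assertion we may assume that $R\ge k/3$, so that $\varepsilon_0R\ge\omega L^3/3$. Choose $\Delta$ as in (3) with $\varepsilon=\varepsilon_0$; then $\Delta\le2\varepsilon_0/\sqrt L$. By (1), it suffices to show that at most $0.9\varepsilon_0R$ pairs have distance in $[c,c+\Delta)$. Lemma 1, applied for all values of $R$, bounds the inner pairs by $\{3/4+o(1)\}\varepsilon_0R$.

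Every other pair contains one of at most $C\omega$ points $y$ that are tested or lie outside $[-u,u]$. Let $D_y$ be the number of rejected pairs containing $y$. Then $\sum_yD_y\le2R$, and (8) gives $k\Phi(|y|-c)\le2(D_y+L^2)$. With $s_0=L^{1/3}$, the Mills ratio bound yields
$$\varphi(s)\le(s_0+1)\Phi(s)+\varphi(s_0)\quad\text{for all }s.$$
By (8), the number of points of $Y$ whose distance from $y$ lies in $[c,c+\Delta)$ is therefore at most
$$C\Delta\{s_0(D_y+L^2)+k\varphi(s_0)+d\}+2L^2.$$
The sum over $y$ is $o(\varepsilon_0R)$. The tested pair adds at most one. ∎

**Levels $\alpha\ge k^{-1/2}$.** Fix $Y$ satisfying (8), (11) and Lemma 3. Let $h_0\le c_1/2$ be the smallest $h$ at which the tested pair is rejected. Put $R_0=R(h_0)$, $c=c_{R_0}\le2h_0$ and $\kappa=k^{-1/10}$.

We claim that $R(h)\ge R_0$ for $h\ge h_0+\kappa$. This is immediate if there are no far points. Otherwise $R_0\ge k/3$, which gives $c^2\le6L+2$. By (2) and (14), $c/2\le h_0\le c$. The interval
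$$(M+h_0-c,\ M+h_0-c+\kappa]$$
thus lies within $c/2+2L^{1/4}$ of zero. By (8), it contains at least $k^{1-1/10-3/4-o(1)}$ class points. Each of them adds a new pair to $N(c)$ once $h\ge h_0+\kappa$, whereas at most $C\omega$ pairs are lost. This proves the claim.

For $h_0\le h\le h_0+\kappa$, Lemma 3 gives $R(h)\ge(1-\varepsilon_0)R_0$. Since $\ell(2h_0)\le R_0$, Definition 2 yields
$$\mathcal E(M,Y)\le2\varepsilon_0\frac{\ell(2h_0)-\ell(2h_0+2\kappa)}{\ell(2h_0)}\le4\varepsilon_0\kappa\lambda(c_1+1)=o(1/k).$$
The exceptional values of $Y$ contribute $o(1/k)$ by (5).

**Levels $\alpha<k^{-1/2}$.** We use (6). By (11) and Lemma 3, the terms with $r>r_*$ or $r<k/4$ sum to at most $o(1/k)$. The weights $1/r$ of the remaining terms sum to $O(\log L)$.

Fix $k/4\le r\le r_*$ and condition on $H_r$. If $r\le R(H_r)\le r_*$, then $c=c_{R(H_r)}$ lies in $[c_*,c_{k/4}]$. This interval has length $O(\log L/\sqrt L)$.

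Put $v=2.1\sqrt L$. By (14), $c_*-v\ge0.3\sqrt L$. With probability at least $1-k^{-1.1}$, all class points lie in $[-v+1,v-1]$. We now take $\psi$ to be odd, zero on $[0,v-1]$, one on $[v,\infty)$, and linear in between. Call a pair *protected* if it consists of a class point in $[-v+1,v-1]$ and a point of $Y$ outside $(-v,v)$. The map $T$ increases the distance of each protected pair by $\eta$.

We first bound the unprotected pairs. Fix an interval $I\subset[c_*,\infty)$ of length $2/k$. Discard any class points outside $[-v+1,v-1]$, and form the graph of unprotected pairs in $Y$ with distance in $I$.

A vertex with a class neighbor lies in $[-v,v]$. Hence, whatever the position of a vertex, its expected number of neighbors is at most
$$4\varphi(0.3\sqrt L)+4d/k\le k^{-0.04}.$$
The expected number of edges is at most $k\lambda(c_*)p(c_*)+dk^{-0.04}\le k^{-0.03}$.

A forest can be built by repeatedly starting a new tree with an edge or attaching a new leaf. By independence, the expected number of forests with $j$ edges is therefore at most $(2j+1)^jk^{-0.03j}$. Take $j=150$. A graph with no such forest has fewer than $2j$ nonisolated vertices, so it has a bounded number of edges.

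Each tested point has absolute value at most $0.6c_*$. The number of points of $Y$ at a distance in $I$ from it is a sum of independent indicators with mean at most $k^{-0.04}$. It exceeds $150$ with probability at most $k^{-6}$.

Now take a union bound over a grid of $k+1$ intervals $I$. For an absolute constant $C_0$, the following holds with probability at least $1-2k^{-1.1}$: all class points lie in $[-v+1,v-1]$, and every subinterval of $[c_*,c_*+1]$ of length $1/k$ contains the distances of at most $C_0$ unprotected pairs.

Set $\varepsilon=(3+4C_0)/k$ and $\eta=1.1\varepsilon/\lambda(c_*)\le1/k$. Work on the event just described, together with (8) and (11), and suppose that $R=R(H_r,Y)\ge r$. Far points are not class points, and each is separated from at least $k/3$ class points. There are thus at most $3R/k$ of them.

Since $M+H_r-c<0<M-H_r+c$, passing from $(H_r,Y)$ to $(H_r',TY)$ shortens no rejected pair except those joining a far point to the nearer tested point. With $\Delta\le\eta$ as in (3), at most $3R/k+C_0\le\varepsilon R$ rejected pairs end at a distance below $c+\Delta$. Hence $R(H_r',TY)\ge(1-\varepsilon)R$.

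Furthermore, $R(H_r',TY)\ge R$ unless a far point ends within distance $c$ of the tested point on its side. In that case $TY$ satisfies $A(H_r')$, where
$$A(h)=\{1.5c_*\le|Y_l-M|\le h+c_{k/4}\text{ for some }l\text{ outside the class}\}.$$
The sum in (12) is at most $2(d+1)$. The bracket in (6) is therefore at most
$$P\{A(H_r'),\ (1-\varepsilon)r\le R(H_r')<r\}+\eta\sqrt{d+1}+3k^{-1.1}.$$

For $U=\ell(2h)\le r_*$, the boundedness of the normal density and (2) give
$$P\{A(h)\}\le Cd\{\log(r_*/U)+\log L\}/\sqrt L.$$
Summing over $k/4\le r\le r_*$ as in (7), we obtain
$$\mathcal E(M)\le\varepsilon\int_0^{r_*}\frac{P\{A(h)\}}{\max(k/8,U/2)}\,dU+o(d/k)\le\frac{Cd(\log L)^2}{k\sqrt L}+o(d/k)=o(d/k).$$
Thus (13) holds for every $d\ge1$ when $k$ is large.

### 4.5 Global Inference

Suppose that $d=0$, $k\ge3$ and $\alpha\le1/4$. There is now no margin in (4), and we must show that $\mathcal E\le0$. We treat large $k$ together with fixed $k$ and small $\alpha$. In both settings $c_1$ is large. By (6),
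$$\mathcal E\le\sum_{r=2}^m\frac1rP\{R(H_r)\ge r>R(H_r')\}-\frac12P\{R(H_2)<2\le R(H_2')\}.\tag{15}$$

An event in the sum requires a far point, and hence $|Y_l-M|\ge1.5c_{R(H_r)}$ for some $l$. Since $Y_l-M\sim N(0,3/2)$,
$$P\{\max_l|Y_l-M|\ge1.5c\}\le ke^{-3c^2/4}\le Ck\,p(c)^{2.97}.$$
Taking $c=c_m$ bounds the sum in (15) by $CLk\alpha^{2.97}$. For large $k$, (11) also gives the bound $\widetilde O(\alpha^{2.97}k^{-1.97})+k^{-10}$. Use the first bound when $\alpha<k^{-2}$ and the second otherwise. In both settings, the sum is
$$o\{(\alpha/m)^{0.8}\}.\tag{16}$$

To bound the last probability in (15) from below, consider the event
$$|M|\le1/c_1,\qquad0.4c_1\le X_3-M\le0.4c_1+1,\qquad H_2'\ge0.6c_1.$$
Its probability is at least $\exp\{-0.19c_1^2-Cc_1\}\ge(\alpha/m)^{0.8}$. On this event $R(H_2')\ge2$. We show that $R(H_2)<2$ with conditional probability at least $0.3$.

Let $N_0(c)$ count the pairs at distance at least $c$ among $X_4,\ldots,X_k$. If $N_0(c_r)\ge r/2$ for some $r$, then BH at level $2\alpha$ makes a rejection among these points. Under the global null, the probability of a rejection equals the FDR. It is at most $0.6$, by Theorem 1 for large $k$ and by (5) for fixed $k$ and small $\alpha$.

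Daniels' theorem [12] states that the empirical distribution function $F_n$ of independent uniform variables satisfies $P\{\sup_tF_n(t)/t\ge a\}=1/a$ for $a\ge1$. Apply it to both tails with $a=20$. With probability at least $0.3$, we then have $N_0(c_r)<r/2$ for all $r$ and, for all $x$,
$$\#\{l\ge4:X_l\ge x\}\le20k\bar\Phi(x),\qquad\#\{l\ge4:X_l\le-x\}\le20k\bar\Phi(x).$$

At $h=H_2$, the first three points have absolute value at most $x_0=c_1/2+1/c_1$. By (10) and (2), their pairs with the remaining points contribute to $N(c_r)$ at most
$$120k\bar\Phi(c_r-x_0)\le Cke^{c_1^2/8}\frac{\alpha r}m\le Cr\sqrt{\alpha/c_1}<r/8.$$
The pairs $(1,3)$ and $(2,3)$ have distance at most $0.9c_1+1$. By (2), they can contribute only when $r\ge16$, so they add at most $r/8$. Including the tested pair, we obtain
$$N(c_r)<1+\frac{r-1}2+\frac r4\le r\qquad(2\le r\le m).$$
Thus $R(H_2)<2$. The subtracted term in (15) is at least $0.15(\alpha/m)^{0.8}$, and (16) gives $\mathcal E\le0$.

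### 4.6 Simultaneous Inference

It remains to consider fixed $k$, $d\ge1$ and small $\alpha$. For any true null, $R(H_r')<R(H_r)$ requires
$$|Y_l-M|\in[H_r+c_j,\ H_r'+c_j]$$
for some $l$ and some $j\le m$. Since $E(H_r'-H_r)\le1/\lambda(c_m)$, (6) gives
$$\mathcal E\le km\log m/\lambda(c_m).$$
This tends to zero as $\alpha\to0$, uniformly in $\theta$. Once it is at most $1/k$, (4) and (5) give $\mathrm{FDR}\le\alpha$. The case $k=2$ is a single test.

Sections 4.3–4.5 provide one $k_0$ that works for all $\theta$ and all $\alpha\le1/4$. Section 4.5 and the preceding argument provide a positive cutoff for $\alpha$ at each $k<k_0$. Taking the smallest of these finitely many cutoffs proves our main result.

**Theorem 2 (FDR control for all pairwise comparisons).** There are absolute constants $k_0<\infty$ and $\alpha_0>0$ with the following property. Let $X\sim N_k(\theta,\sigma^2I)$ with known $\sigma>0$, and apply BH at level $\alpha$ to the two-sided tests of all pairwise differences. If $k\ge k_0$ and $\alpha\le1/4$, or if $k\ge2$ and $\alpha\le\alpha_0$, then
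$$\sup_{\theta\in\mathbb R^k}\mathrm{FDR}\le\alpha.$$

Applying (5) when $k<k_0$ removes the logarithmic factor from the general bound at every $k$.

**Corollary 1 (Bounded inflation).** There is an absolute constant $C$ such that $\mathrm{FDR}\le C\alpha$ for all $k$, $\theta$ and $\alpha\le1/4$.

**Example 3 (Sharpness).** Fix $\alpha$ and $\delta\in(0,1)$. Set $\lfloor\delta k\rfloor$ means so far apart, and so far from the common value of the others, that all false nulls are rejected with probability tending to one. Then $p(c_R)=\alpha R/m$ is bounded away from zero. The Glivenko–Cantelli theorem gives $V/m=(1-\delta)^2p(c_R)+o_P(1)$, so $\mathrm{FDR}\to(1-\delta)^2\alpha$ as $k\to\infty$. The bound in Theorem 2 therefore cannot be lowered by any constant factor.

## 5 Illustrative Application: Effects on Rates of Change

In the setting of [10], let $\theta_t=\theta_t''-\theta_t'$ be the difference between the expected outcomes at visit $t$ under two interventions. Then $\theta_t-\theta_s$ is the effect on the change in the outcome from visit $s$ to visit $t$. Searching all time intervals for such an effect is a pairwise comparison problem.

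Fix the number of visits $k$. Suppose that $\sqrt n(\widehat\theta_n-\theta_n)$ converges to a centered normal vector with a covariance matrix as in Example 1, and that the standard errors of the contrasts are estimated consistently. The true trajectories $\theta_n$ may vary with $n$.

By Skorokhod's representation, we may assume that the standardized errors of the contrasts converge almost surely, and that the ratios of estimated to asymptotic standard errors converge almost surely to one. The output of BH depends only on finitely many comparisons between a contrast and a critical value, and each limiting error has a bounded density. With probability tending to one, all these comparisons therefore agree with those in the exact normal model having the same means. Theorem 2 gives the following.

**Corollary 2 (Trajectory contrasts).** Under these conditions, if $(k,\alpha)$ is in the range of Theorem 2, then BH applied to the effects on rates of change between all pairs of visits satisfies $\limsup_n\mathrm{FDR}\le\alpha$.

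## 6 Discussion

We have shown that the unmodified BH procedure controls the FDR for all pairwise comparisons of sufficiently many balanced normal means, and of any number of means at sufficiently small levels. Positive regression dependence fails here, and so does the bound $\pi_0\alpha$. What protects the level is that a point responsible for negative dependence must also create many other rejections.

The result has limitations. First, we have not computed $k_0$ or $\alpha_0$, and tracking the constants in our proof would give impractical values. For $k<k_0$ and $\alpha_0<\alpha\le1/4$, we prove only Corollary 1. We do not treat larger levels.

Second, the exact result assumes a known variance and equal standard errors for all contrasts. It does not settle the Studentized part of the question in [3] or the unbalanced case. For longitudinal estimators, the covariance assumption of Corollary 2 is a substantive restriction. When it is doubtful, the maximum procedure used in [10] remains asymptotically valid.
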